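\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,longtable,array}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\cc{\mathfrak c}
\def\C{\mathbb C}\def\T{\mathcal T}\def\Sy{\mathrm S}
\def\X{\mathsf x}\def\Y{\mathsf y}\def\Z{\mathsf z}
\def\un{\underline}\def\ie#1{{}^{e}\!#1}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Vol}{Vol}
\newcolumntype{L}{>{$}l<{$}}

\begin{document}

\title{Good nilpotent elements and good generating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B35, 17B08, 13A50, 14L24}
\keywords{symmetric invariant, centralizer, nullcone, arc, Kazhdan--Lusztig map}

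\begin{abstract}
Let $e$ be a nilpotent element of a simple Lie algebra $\g$ of rank $\ell$. It is called good if the nullcone of the symmetric invariants of $\g^e$ has codimension $\ell$. A theorem of Charbonnel and Moreau asserts that this happens exactly when $\Sy(\g)^\g$ has homogeneous generators whose initial forms on the Slodowy slice are algebraically independent. We determine, in every simple Lie algebra, the orbits having either property. The two properties turn out to be equivalent outside exactly twelve orbits, in types $F_4$, $E_6$, $E_7$ and $E_8$. These twelve orbits are good and are counterexamples to the theorem as stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a simple Lie algebra of rank $\ell$ over an algebraically closed field of characteristic zero, with adjoint group $G$. The properties studied here are insensitive to extensions of such fields, so we work over $\C$. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$, and use the Killing form to identify $\Sy(\g)$ with $\C[\g]$ and $\Sy(\g^e)$ with $\C[\g^f]$. For $p\in\Sy(\g)^\g$, let $\kappa(p)$ be the function $y\mapsto p(e+y)$ on $\g^f$, and let $\ie p$ be its nonzero homogeneous component of lowest degree. Set
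$$b:=(\dim\g^e-\ell)/2 .$$

\subsection{}
We first recall what is known.

\begin{defi}
The element $e$ is \emph{good} \cite{CM1} if there are $\ell$ homogeneous elements of $\Sy(\g^e)^{\g^e}$ whose nullvariety in $\g^f$ has codimension $\ell$. Homogeneous generators $q_1,\dots,q_\ell$ of $\Sy(\g)^\g$ form a \emph{good generating system} for $e$ \cite{PPY} if $\ie{q_1},\dots,\ie{q_\ell}$ are algebraically independent.
\end{defi}

Panyushev, Premet and Yakimova \cite{PPY} proved that the $\ie p$ lie in $\Sy(\g^e)^{\g^e}$ and generate an algebra of transcendence degree $\ell$. They also proved that a generating system is good if and only if $\sum\deg\ie{q_i}=b+\ell$, and that good generating systems always exist in types $A$ and $C$. The index of $\g^e$ is $\ell$ \cite{CM}, so $\Sy(\g^e)^{\g^e}$ is the algebraic closure in $\Sy(\g^e)$ of the algebra generated by the $\ie p$.

Charbonnel and Moreau \cite{CM1} showed that an element with a good generating system is good. Sufficient conditions in types $B$ and $D$, and examples in exceptional types, are given in \cite{PPY,CM1}, together with a few elements having no good generating system. The main theorem of the sequel, \cite[Theorem 1.4]{CM2}, states that every good element has a good generating system. It does not say which elements are good.

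\subsection{}
We show that this last statement needs a correction, and we find the exact one. Orbits carry their Bala--Carter labels, as in \cite{CMG}.

\begin{theorem}\label{main}
A nilpotent element is good if and only if it has a good generating system or lies in one of the following twelve orbits:
$$\begin{array}{ll}
F_4:& C_3(a_1),\ B_2;\\
E_6:& A_3+A_1;\\
E_7:& D_6(a_2),\ (A_3+A_1)';\\
E_8:& E_7(a_2),\ D_7(a_1),\ E_7(a_5),\ E_6(a_3)+A_1,\ D_6(a_2),\ D_5(a_1)+A_2,\ A_5+A_1 .
\end{array}$$
None of these twelve orbits has a good generating system.
\end{theorem}

Theorem \ref{main} follows at once from the next two theorems, which decide both properties for every orbit.

\begin{theorem}\label{cl}
In a classical Lie algebra, $e$ is good if and only if it has a good generating system. This always holds in types $A$ and $C$. For $e\in\mathfrak{so}_N$ with partition $\lambda_1\geq\dots\geq\lambda_r$, it holds exactly in the following two cases:
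\begin{enumerate}
\item[(a)] each even part smaller than $\lambda_1$ is preceded by an odd number of odd parts;
\item[(b)] all parts are even and $\lambda_1=\dots=\lambda_{r-2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ex}
The twelve orbits of Theorem \ref{main} are good and have no good generating system. In types $G_2$, $F_4$, $E_6$, $E_7$, all other orbits have a good generating system, except the following, which are not good:
$$\begin{array}{ll}
F_4:& \tilde A_1;\\
E_6:& A_4,\ A_3,\ 2A_2,\ A_2+A_1,\ 2A_1;\\
E_7:& D_6(a_1),\ D_5(a_1),\ A_4+A_1,\ (A_5)'',\ A_4,\ A_3+A_2,\ D_4(a_1)+A_1,\\
& A_3+2A_1,\ (A_3+A_1)'',\ A_3,\ 2A_2,\ A_2+A_1,\ (3A_1)'',\ 2A_1 .
\end{array}$$
In type $E_8$, the orbits with a good generating system are
$$\begin{array}{l}
E_8,\ E_8(a_i)\ (1\leq i\leq7),\ E_8(b_i)\ (4\leq i\leq 6),\ E_7,\ D_7,\ E_6+A_1,\ A_7,\ D_7(a_2),\ D_5+A_2,\\
A_6+A_1,\ A_4+A_3,\ 2A_3,\ D_4(a_1)+A_2,\ A_3+A_2+A_1,\ 2A_2+2A_1,\ 4A_1,\ 0,
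\end{array}$$
and the remaining $38$ orbits are not good.
\end{theorem}

Proposition \ref{F4} treats the counterexample $C_3(a_1)$ by a short argument that is independent of the classification. Remark \ref{gap} locates the step of \cite{CM2} that fails. We use no result of \cite{CM1,CM2}.

\subsection{}
Here is the strategy. Let $\chi:\g\to\cc=\h/W$ be the adjoint quotient, set $O:=\C[[t]]$, and let $Z_e$ be the closure of $\chi(e+t\g(O))$ in $\cc(O)$. A good generating system exists exactly when $Z_e$ is a coordinate subspace in suitable coordinates on $\cc$.

The key point is that goodness can also be read from $Z_e$. The codimension of the nullcone is the same for all equidimensional parametrizations of $Z_e$. A flatness theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV} shows that the Slodowy slice gives such a parametrization. We replace it by a much smaller one, which involves only a unipotent group acting on polynomials by substitutions.

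The sets $Z_e$ were studied by Kazhdan and Lusztig \cite{KL}, Spaltenstein \cite{Sp1,Sp2} and Yun \cite{Yun}. They are also local images of Hitchin maps. In that setting their equations were found for Richardson and special orbits of type $D$ in \cite{BK,BDDP}, and computed for special orbits of types $E_6$ and $E_7$ in \cite{CDT,CDTZ}. Our parametrizations imitate the normal forms in Tate's algorithm for elliptic curves.

Section \ref{arcs} contains the general results. Theorem \ref{cl} is proved in Section \ref{scl} and Theorem \ref{ex} in Section \ref{sex}. The latter proof includes a finite verification, for which we give all the data.

\section{Some results on arcs}\label{arcs}

\subsection{}
A \emph{model} consists of an affine space $V$ with coordinates $a_1,\dots,a_N$ and a dominant morphism $\psi:V\to\cc$. Each $a_j$ is given a positive rational \emph{degree} and a positive integral \emph{order} $n_j$, and $\psi^*$ is required to preserve degrees. Set
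$$\T:=\{a\in V(O)\ ;\ a_j\in t^{n_j}O\text{ for all }j\}.$$
Let $\psi_m:\T_m\to\cc(O/t^m)$ be the map induced on truncations, and let $Z_m$ be the closure of its image.

The codimension of $Z_m$ is at most the length of the cokernel of $d\psi:\T\to\cc(O)$ at a general point, which is finite. Hence $Z_{m+1}$ is the full inverse image of $Z_m$ for large $m$. We write $Z$ for the resulting subset of $\cc(O)$ and treat it as a variety by taking $m$ large. The model is \emph{equidimensional} if $\dim\psi_m^{-1}(0)=\dim\T_m-\dim Z_m$ for large $m$.

The \emph{initial form} of a nonzero $p\in\C[\cc]$ is the first nonzero coefficient of $p(\psi(t^{n_1}a_1,\dots,t^{n_N}a_N))$ as a polynomial in $t$. Let $A\subset\C[V]$ be the algebra generated by the initial forms. Taking the coefficient of $t^{n_j}$ in $a_j$ defines a projection $\T\to V$. On $\T$, the initial form of $p$ is the first coefficient of the series $p(\gamma(t))$ that does not vanish identically for $\gamma\in Z$. Thus $A$ is also a subalgebra of $\bigcup_m\C[Z_m]$, and as such it depends only on $Z$. Let $I_V$ be the algebraic closure of $A$ in $\C[V]$, and let $\mathcal N_V\subset V$ be the nullvariety of its augmentation ideal.

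\begin{prop}\label{transfer}
For an equidimensional model, $\psi_m$ maps $\T_m$ onto $Z_m$, and the codimension of $\mathcal N_V$ in $V$ depends only on $Z$.
\end{prop}

\begin{proof}
Take $m$ so large that $\C[Z_m]$ contains a transcendence basis of $A$, and set $d:=\dim\psi_m^{-1}(0)$. Choose homogeneous functions $g_1,\dots,g_d$ on $\T_m$ whose only common zero in $\psi_m^{-1}(0)$ is the origin. By the graded Nakayama lemma, $\C[\T_m]$ is finite over $\C[Z_m][g_1,\dots,g_d]$. By dimension, the $g_i$ are algebraically independent over $\C[Z_m]$. Let $R\subset\C[\T_m]$ be the normalization of $\C[Z_m]$. Then $\T_m\to\operatorname{Spec}R$ is surjective and all its fibers have dimension $d$. This gives the first assertion.

Let $B$ be the algebra of elements of $R$ that are algebraic over $A$. It depends only on $Z$ and $m$. Since $\C[V]$ is algebraically closed in $\C[\T_m]$, we have $B\subset I_V$. Conversely, let $p\in I_V$. Its minimal polynomial over $\C(Z_m)$ is also its minimal polynomial over $\C(Z_m)(g_1,\dots,g_d)$. So the coefficients lie in $R[g_1,\dots,g_d]\cap\C(Z_m)=R$. They are algebraic over $A$, hence they lie in $B$. Thus $I_V$ is integral over $B$, and $\mathcal N_V$ is the nullvariety of $B_+$. Finally, the nullvarieties of $B_+$ in $V$, in $\T_m$ and in $\operatorname{Spec}R$ have the same codimension.
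\end{proof}

\subsection{}
The \emph{Slodowy model} is $V=\g^f$ with $\psi(y)=\chi(e+y)$. All orders are $1$, and a coordinate in $\g^e$ of $h$-weight $n$ has degree $1+n/2$. Here the initial forms are the $\ie p$, and $I_V=\Sy(\g^e)^{\g^e}$. By homogeneous prime avoidance, $e$ is good if and only if $\codim\mathcal N_V=\ell$.

Let $G_1$ be the kernel of $G(O)\to G$. Since $\g=\g^f\oplus[\g,e]$, the action map
\begin{equation}\label{act}
G_1\times(e+t\g^f(O))\longrightarrow e+t\g(O)
\end{equation}
is smooth and surjective on truncations. So the set $Z$ of this model is $Z_e$. Clearly $Z_{e'}\subset Z_e$ when $e'\in\overline{Ge}$.

\begin{lemma}\label{flat}
In the Slodowy model, $\codim\psi_m^{-1}(Y)\geq\codim Y-(b+\ell)$ for every closed subset $Y$ of $\cc(O/t^m)$. In particular, $\codim Z_e\leq b+\ell$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be a Borel subalgebra and let $\mathfrak I$ be its inverse image in $\g(O/t^m)$. By \cite[Section 3]{BKV}, the morphism $\chi:\mathfrak I\to\cc(O/t^m)$ is flat. Let $c$ be the codimension of $\chi^{-1}(Y)$ in $e+t\g(O/t^m)$. The variety $Ge\cap\mathfrak b$ has dimension $\frac12\dim Ge$, hence codimension $b+\ell$ in $\mathfrak b$. As $\chi^{-1}(Y)$ is $G$-stable, its part lying over $Ge\cap\mathfrak b$ has codimension $b+\ell+c$ in $\mathfrak I$. By flatness this is at least $\codim Y$. We conclude by \eqref{act}.
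\end{proof}

For $w\in W$ of order $d$, let $\h_w$ be the space of series $\sum_{j\geq1}\xi_jt^{j/d}$ with $\xi_j\in\h$ and $w\xi_j=\exp(2\pi ij/d)\,\xi_j$. Let $Z_w$ be the closure of $\chi(\h_w)$. It contains every arc through the origin that is not contained in the discriminant and has monodromy $w$. The \emph{Kazhdan--Lusztig class} of $e$ is the monodromy of a general arc of $Z_e$ \cite{KL}. Assertion (i) below is essentially contained in \cite{Yun}.

\begin{prop}\label{Ze}
Let $w$ be in the Kazhdan--Lusztig class of $e$.
\begin{enumerate}
\item[(i)] We have $Z_e=Z_w$, and this set has codimension $b+\ell$.
\item[(ii)] The Slodowy model is equidimensional.
\item[(iii)] The element $e$ has a good generating system if and only if $Z_e$ is \emph{linear}, that is, defined by conditions $q_i\in t^{m_i}O$ for some homogeneous generators $q_i$. In that case $e$ is good.
\end{enumerate}
\end{prop}

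\begin{proof}
(i) Let $\gamma\in e+t\g(O)$ be general. Its affine Springer fiber contains the Springer fiber of $e$, so it has dimension $\delta\geq b$. Write $\chi(\gamma)=\chi(\xi)$ with $\xi\in\h_w$. Let $c$ be the codimension in $\h_w$ of the set of series on which each root has the same valuation as on $\xi$. By the codimension formula of \cite{GKM} and the dimension formula of \cite{Be}, the image of this set in $\cc(O)$ has codimension $\delta+\ell+c$. Its closure contains $Z_e$. By Lemma \ref{flat}, $\delta=b$ and $c=0$, and the assertion follows.

(ii) Apply Lemma \ref{flat} to $Y=\{0\}$ and use (i).

(iii) If $Z_e$ is linear, the $\ie{q_i}$ are distinct coordinates on $Z_e$, so they are algebraically independent. Conversely, a good generating system gives a linear set of codimension $b+\ell$ containing $Z_e$. For the last assertion, apply Proposition \ref{transfer} to the model $V=\cc$ with orders $m_i$, for which $\mathcal N_V=\{0\}$.
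\end{proof}

\subsection{}
Lemma \ref{flat} already gives a counterexample. In exceptional types we index the generators of $\Sy(\g)^\g$ by their degrees.

\begin{prop}\label{F4}
The orbit $C_3(a_1)$ of $F_4$ is good and has no good generating system.
\end{prop}

\begin{proof}
Here $\dim\g^e=14$, so $b+\ell=9$. The largest eigenvalue of $\operatorname{ad}h$ is $6$, and it is simple. So one coordinate $a$ of the Slodowy model has degree $4$, and the others have smaller degree. For any generators $q_2,q_6,q_8,q_{12}$, it follows that $\kappa(q_6)$ has no linear term and that
$$\kappa(q_8)=ca^2+v+\cdots,\qquad\kappa(q_{12})=c'a^3+v'+\cdots,$$
where $v$ is cubic, $v'$ is quartic, and the dots have higher standard degree.

The element $e$ is regular in a subalgebra $\mathfrak{sp}_4\times\mathfrak{sp}_2$ of $\mathfrak{sp}_6\subset\g$. A lowest root vector $y$ of $\mathfrak{sp}_4$ has $h$-weight $-6$. In the usual coordinates on $\h$, the semisimple part of $e+y$ is conjugate to a nonzero multiple of $(1,i,0,0)$. At that point, the sums of the $8$th and of the $12$th powers of the long roots are $80$ and $-240$. For degree reasons $q_2$ and $q_6$ vanish at $e+y$, and hence so do all decomposable invariants of degree $8$ or $12$. Therefore $cc'\neq0$ for every choice of generators, and no generating system is good.

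Normalize so that $c=c'=1$, and set $p:=2v'-3av$. Then $\kappa(q_{12}^2-q_8^3)=a^3p+\cdots$. So $a$ and $p$ are invariant, as are the linear part $p_1$ of $\kappa(q_2)$ and the quadratic part $p_2$ of $\kappa(q_6)$. Let $y(t)\in\g^f(O)$ be such that $p_1,p_2,a,p$ vanish at $y(0)$. Then $v'$ vanishes there too. Hence the values of $q_2,q_6,q_8,q_{12}$ at $e+ty(t)$ are divisible by $t^2,t^3,t^3,t^5$ respectively. These conditions have codimension $13$ in $\cc(O)$. By Lemma \ref{flat}, the nullvariety of $p_1,p_2,a,p$ has codimension at least $13-9=4$.
\end{proof}

\begin{rema}\label{gap}
In this example, the products $q_2^iq_6^jq_8^kq_{12}^\epsilon(q_{12}^2-q_8^3)^l$ with $\epsilon\in\{0,1\}$ form a basis of $\Sy(\g)^\g$, and their initial forms are linearly independent. So $A=\C[p_1,p_2,a^2,a^3,a^3p]$. The invariant $ap$ vanishes on the nullvariety of $A_+$ but is not integral over $A$, contrary to \cite[Lemma 4.1(ii)]{CM2}. The proof of that lemma infers, from the equality of two nullvarieties in $\g^f$, that a fiber of a morphism between the spectra of two subalgebras is a point. This inference fails because $\g^f$ need not map onto these spectra.
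\end{rema}

\subsection{}\label{tate}
Consider a model in which $\psi$ is a trivial principal bundle under a unipotent group $U$ of dimension $s$, written as a product of one-parameter subgroups $u_1,\dots,u_s$. We call it a \emph{Tate model} with \emph{exponents} $k_1,\dots,k_s$ if:
\begin{enumerate}
\item[(T1)] $u_i(t^{k_i}O)$ preserves $\T$ for each $i$;
\item[(T2)] if $\sigma_i\in O$ and $u_1(\sigma_1)\cdots u_s(\sigma_s)\cdot0\in\T$, then $\sigma_i\in t^{k_i}O$ for each $i$.
\end{enumerate}
By (T1), the action of $u_i(t^{k_i}\sigma)$ on the coordinates $t^{-n_j}a_j$ involves no negative power of $t$. Setting $t=0$ gives a one-parameter group $\bar u_i$ acting on $V$. It fixes $A$, and therefore $I_V$. Let $\bar U$ be the group generated by the $\bar u_i$.

Suppose that $\bar u_i$ is linear and that the coordinates split into \emph{strings} $a^{(0)},\dots,a^{(d)}$, on which its generator acts by $a^{(0)}\mapsto0$ and $a^{(j)}\mapsto c_ja^{(j-1)}$ with $c_j\neq0$. Give $a^{(j)}$ the weight $d-2j$. For a set $D$ of such subgroups, add these weights, and call a coordinate \emph{positive} or \emph{negative} according to the sign of the sum. Let $V^-$ be the subspace on which all non-negative coordinates vanish, and set $\nu:=\dim V^-$.

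\begin{prop}\label{crit}
A Tate model is equidimensional, and $\codim Z=\sum n_j-\sum k_i$. Suppose moreover that $Z=Z_e$.
\begin{enumerate}
\item[(i)] If general $\bar U$-orbits have dimension $s$, and $\ell$ homogeneous $\bar U$-invariants have a nullvariety of codimension $\ell$, then $e$ is good.
\item[(ii)] If all $\bar U$-invariants are constant on a subvariety of dimension larger than $s$, then $e$ is not good.
\item[(iii)] If the positive coordinates vanish at $v$, all $\bar U$-invariants are constant on $\bar U(v+V^-)$. In particular, $e$ is not good if $\nu>s$.
\item[(iv)] If $s=\nu=1$, then $e$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
By (T1), every nonempty fiber of $\psi_m$ has dimension at least $\sum(m-k_i)$. By (T2), the zero fiber has exactly this dimension, and hence so does the general fiber. Since $N=\ell+s$, this gives the first assertion.

(i) The $\bar U$-invariants have transcendence degree at most $\ell$, and $A$ has transcendence degree $\ell$. So they all lie in $I_V$. Now apply Propositions \ref{transfer} and \ref{Ze}(ii).

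(ii) If $e$ is good, the same propositions give $\ell$ homogeneous elements of $I_V$ whose nullvariety has dimension $s$. All fibers of the map they define then have dimension at most $s$.

(iii) A subgroup in $D$ extends to an action of $\mathrm{SL}_2$, and its invariants are sums of highest weight vectors. So each monomial of a $\bar U$-invariant has nonnegative total weight. If it involves a negative coordinate, it also involves a positive one.

(iv) There is a single nontrivial string, of length $2$ or $3$. Apply (i) to the coordinates outside this string, to $a^{(0)}$, and, for length $3$, to $c_2(a^{(1)})^2-2c_1a^{(0)}a^{(2)}$.
\end{proof}

\section{Proof of Theorem \ref{cl}}\label{scl}

Types $A$ and $C$ follow from \cite[Section 4]{PPY} and Proposition \ref{Ze}(iii). Let $\g=\mathfrak{so}_N$. Write $\det(\tau-X)=\sum c_j(X)\tau^{N-j}$ and $\Lambda_k:=\lambda_1+\dots+\lambda_k$. The coordinates on $\cc$ are the $c_j$ with $j$ even and $0<j<N$, together with a Pfaffian $\mathrm{Pf}$ satisfying $\mathrm{Pf}^2=c_N$ when $N$ is even. Note that $r\equiv N$ modulo $2$.

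Call a part \emph{marked} if it is even and is preceded by an even number of odd parts. The marked parts of a given size occupy positions $2p+1,\dots,2p'$. We call the integer interval $[p,p']$ a \emph{segment}. Two segments have at most an endpoint in common.

\subsection{}
The following lemma goes back to \cite{Sp1}; see also \cite{BK,BDDP}.

\begin{lemma}\label{square}
Let $X\in e+t\g(O)$.
\begin{enumerate}
\item[(i)] If $\Lambda_{k-1}<j\leq\Lambda_k$, then $c_j(X)\in t^kO$.
\item[(ii)] Let $\gamma_k$ be the coefficient of $t^k$ in $c_{\Lambda_k}(X)$. For each segment $[p,p']$, the polynomial $\sum_{k=2p}^{2p'}\gamma_k\theta^k$ is a square in $\C[\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=e+tX_1+\cdots$ in a Jordan basis, and take the Schur complement of the invertible block of size $N-r$ of $\tau-X$. Up to a unit of $\C[[\tau,t]]$ with constant term $1$, this gives
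$$\det(\tau-X)=\det\bigl(\operatorname{diag}(\tau^{\lambda_1},\dots,\tau^{\lambda_r})-tM(\tau,t)\bigr),$$
where $M(0,0)$ is the map $\ker e\to\operatorname{coker}e$ induced by $X_1$. The coefficient of $t^k$ is divisible by $\tau^{N-\Lambda_k}$, whence (i).

The polynomial in (ii) is $\det(E-\theta M')$, where $M'$ is the upper left block of size $2p'$ of $M(0,0)$ and $E=\operatorname{diag}(0_{2p},1_{2p'-2p})$. Set $\mu:=\lambda_{2p'}$ and $K:=\ker e\cap\operatorname{im}e^{\mu-1}$. Both matrices represent maps from $K$ to $\C^N/(\operatorname{im}e+\ker e^{\mu-1})=K^*$. The corresponding bilinear forms are $(X_1\,\cdot\,,\cdot)$ and $(e^{\mu-1}v,e^{\mu-1}v')\mapsto(v,e^{\mu-1}v')$. Both are alternating, since $\mu$ is even. So the determinant is a constant times the square of a Pfaffian.
\end{proof}

\subsection{}
Let $J$ be the union of the segments, with $0$ and $r/2$ removed. For $i\in J$, introduce a variable $a_i$ of degree $\Lambda_{2i}/2$ and order $i$. Set $a_0:=1$ and, for even $N$, $a_{r/2}:=\mathrm{Pf}$. Let $V:=\cc\times\C^J$, and let $\psi$ be the projection. For each segment $[p,p']$ and each $k\in[2p,2p']$ other than $0$ and $r$, replace the coordinate $c_{\Lambda_k}$ by
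$$h_k:=c_{\Lambda_k}-\sum_{i,i'\in[p,p'],\ i+i'=k}a_ia_{i'},$$
and give it order $k+1$. The other $c_j$ receive the orders of Lemma \ref{square}(i), and $\mathrm{Pf}$ receives order $r/2$. For $i\in J$, let $u_i$ translate $a_i$, with exponent $i+1$.

\begin{lemma}
This is a Tate model, and $Z=Z_e$ for a suitable sign of $\mathrm{Pf}$.
\end{lemma}

\begin{proof}
Condition (T1) is clear. Consider a point of $\T$ above $0\in\cc$, and let $\alpha_i$ be the coefficient of $t^i$ in $a_i$. For each segment, $(\sum_{i=p}^{p'}\alpha_i\theta^i)^2$ is constant. So $\alpha_i=0$ for $i\in J$, which is (T2).

Let $i_1<\dots<i_o$ be the positions of the odd parts. Set $\rho:=i_1-i_2+\cdots\pm i_o$ if $N$ is odd, and $\rho:=i_1-i_2+\cdots-i_o+r$ if $N$ is even. The orders of the coordinates of $\cc$ given by Lemma \ref{square}(i) add up to $\frac12(\sum k\lambda_k-\rho)$. The number of the $h_k$ exceeds $|J|$ by half the number of marked parts, that is, by $\frac12(\rho-\lceil o/2\rceil)$. Hence
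$$\codim Z=\tfrac12\Bigl(\sum k\lambda_k-\lceil o/2\rceil\Bigr)=b+\ell,$$
because $\dim\g^e=\sum k\lambda_k-(N+o)/2$.

To lift $\chi(X)$ to $\T$, take $a_i=\alpha_it^i$, where $\sum\alpha_i\theta^i$ is a square root given by Lemma \ref{square}(ii). The signs of these roots can be chosen successively so that they agree at common endpoints and with $a_0$ and $a_{r/2}$. The only exception occurs when all parts are marked, and then the lift exists for one of the two signs of $\mathrm{Pf}$. Since $Z_e$ is irreducible, $Z_e\subset Z$ for one sign. The codimensions agree, so $Z_e=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cl}]
Let $J_1$ be the set of elements of $J$ lying in a segment that contains $0$. We have $J=J_1$ exactly when there is no other segment, or when the only other one is $[r/2-1,r/2]$ and it meets the first. These are the cases (a) and (b).

Suppose that $J=J_1$. For $i\in J$, the function $h_i+2a_i$ involves only $c_{\Lambda_i}$ and the $a_{i'}$ with $i'<i$. So the equations $h_i=0$, $i\in J$, define a section of $\psi$. Applying the groups $u_i(t^{i+1}O)$ in increasing order of $i$ moves any point of $\T$ into this section. Hence $Z_e$ is linear in the remaining coordinates, and Proposition \ref{Ze}(iii) applies.

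Suppose that $J\neq J_1$. The group $\bar u_{i'}$ acts by $h_{i+i'}\mapsto h_{i+i'}-2\sigma a_i$, where $i$ runs through the segments containing $i'$. For $i'\notin J_1$ it is linear, with strings $(a_i,h_{i+i'})$. Let $D$ consist of these subgroups. The negative coordinates include $h_{2i'}$ for each $i'\in J\setminus J_1$, and at least one $h_k$ with $k$ odd. So $\nu>|J\setminus J_1|$. The coordinates $h_i$ with $i\in J_1$ are not negative, and the $\bar u_i$ with $i\in J_1$ give them arbitrary values. Thus $\dim\bar UV^->|J|$, and $e$ is not good by Proposition \ref{crit}. By Proposition \ref{Ze}(iii), it has no good generating system.
\end{proof}

\section{Proof of Theorem \ref{ex}}\label{sex}

\subsection{}
In this section $\g$ is exceptional, $d_1,\dots,d_\ell$ are the degrees of $W$, and $w$ is in the Kazhdan--Lusztig class of $e$. We use the following facts.

The Kazhdan--Lusztig map is injective and known in all exceptional types \cite{Sp2,Yun}. The class of $w$ is the first one listed for $e$ in the tables of \cite[2.2--2.6]{Lu}, where some orbits carry their older names. The characteristic polynomials of the classes are given in \cite{Ca}. We write $\Phi_n$ for the cyclotomic polynomials.

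In types $E_8$, $E_7$, $E_6$, the graded variety $\cc$ is the base of the semiuniversal deformation of the surface $F_0=0$, where
$$F_0=y^2+x^3+z^5,\qquad y^2+x^3+xz^3,\qquad y^2+x^3+z^4\ \text{ or }\ y^2+yz^2+x^3$$
respectively \cite{Sl}. The singularities of the surface over $\chi(\xi)$ have the type of the stabilizer of $\xi$ in $W$. The reduced homology of a smooth fiber is $\h$, placed in degree $2$, and the monodromy of an arc in $W$ is that of the corresponding family of surfaces. In type $F_4$, one takes the subfamily of type $E_6$ formed by the polynomials that are even in $z$.

\subsection{}\label{lead}
Let $n$ be the largest order of an eigenvalue of $w$. Let $E$ be the eigenspace for $\exp(2\pi i/n)$, and set $k:=\dim E$ and $C:=\chi(E)$. Then $C$ lies in the subspace $\cc_n$ of $\cc$ whose coordinates are the generators of degree divisible by $n$.

Near a general point, $C$ is the locus in $\cc_n$ along which the singularities of the surface do not change. Indeed, by \cite[Section 3]{Spr}, $E$ lies in an eigenspace $E'$ of some $w'\in W$, for the same eigenvalue, such that $E'\to\cc_n$ is finite and surjective, hence open. The element $w^{-1}w'$ lies in the stabilizer $W_1$ of a general point of $E$. So $E=E'\cap\h^{W_1}$, as claimed.

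On an arc of $Z_w$, the generator of degree $d_i$ is $c_it^{d_i/n}$ plus higher terms, with $(c_i)\in C$. The set of all such arcs is the product of $C$ with an affine space, and it has codimension $\sum\lfloor d_i/n\rfloor+\ell-k$. By Proposition \ref{Ze}(i), it equals $Z_e$ whenever
\begin{equation}\label{tier}
b+k=\sum\lfloor d_i/n\rfloor .
\end{equation}
This equality holds for the zero orbit and for the orbits in the following three lists, where $n$ is given in brackets.

\smallskip\noindent
(1) \emph{The orbits with $C=\cc_n$.} For these $Z_e$ is linear.
\begin{itemize}
\item[$G_2$:] $G_2$ [6], $G_2(a_1)$ [3], $\tilde A_1$ [2].
\item[$F_4$:] $F_4$ [12], $F_4(a_1)$ [8], $F_4(a_2)$ [6], $F_4(a_3)$ [4], $\tilde A_2+A_1$ [3], $A_1+\tilde A_1$ [2].
\item[$E_6$:] $E_6$ [12], $E_6(a_1)$ [9], $D_5$ [8], $E_6(a_3)$ [6], $A_4+A_1$ [5], $D_4(a_1)$ [4], $2A_2+A_1$ [3], $3A_1$ [2].
\item[$E_7$:] $E_7$ [18], $E_7(a_1)$ [14], $E_7(a_2)$ [12], $E_7(a_3)$ [10], $E_6(a_1)$ [9], $E_7(a_4)$ [8], $A_6$ [7], $E_7(a_5)$ [6], $A_4+A_2$ [5], $A_3+A_2+A_1$ [4], $2A_2+A_1$ [3], $4A_1$ [2].
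\item[$E_8$:] $E_8$ [30], $E_8(a_1)$ [24], $E_8(a_2)$ [20], $E_8(a_3)$ [18], $E_8(a_4)$ [15], $E_8(b_4)$ [14], $E_8(a_5)$ [12], $E_8(a_6)$ [10], $E_8(b_6)$ [9], $A_7$ [8], $A_6+A_1$ [7], $E_8(a_7)$ [6], $A_4+A_3$ [5], $2A_3$ [4], $2A_2+2A_1$ [3], $4A_1$ [2].
\end{itemize}

\noindent
(2) \emph{The orbits for which $C$ is a smooth curve, different from $\cc_n$.}
\begin{itemize}
\item[$G_2$:] $A_1$ [2].
\item[$F_4$:] $B_3$ [6], $C_3$ [6], $A_2+\tilde A_1$ [3].
\item[$E_6$:] $D_5(a_1)$ [6], $A_5$ [6].
\item[$E_7$:] $D_5(a_1)+A_1$ [6], $A_5+A_1$ [6], $(A_5)'$ [6].
\item[$E_8$:] $E_8(b_5)$ [12], $D_7$ [12], $D_7(a_2)$ [8].
\end{itemize}
Outside $E_7$, the space $\cc_n$ is a plane in which one degree divides the other. So $C$ is a coordinate axis for suitable generators. In $E_7$, the surfaces over $\cc_6$ are $y^2+x^3+q_{12}x+q_{18}+(x+q_6)z^3=0$. Their singularities are determined by the coincidences among $-q_6$ and the roots of the cubic. On each of the three one-dimensional strata $q_6\neq0$, so $C$ is again an axis for suitable generators. Thus $Z_e$ is linear in all these cases.

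\smallskip\noindent
(3) \emph{The orbits for which $C$ is singular.} These are $C_3(a_1)$ [4] in $F_4$, $A_3+A_1$ [4] in $E_6$ and $D_7(a_1)$ [10] in $E_8$, with $k=1$, and the orbits $E_7(a_5)$, $E_6(a_3)+A_1$, $D_6(a_2)$, $D_5(a_1)+A_2$, $A_5+A_1$ of $E_8$, with $n=6$ and $k=3,2,2,1,1$.

\begin{lemma}\label{eight}
The eight orbits in {\rm(3)} are good and have no good generating system.
\end{lemma}

\begin{proof}
In the first three cases, $\cc_n$ deforms the term $x^3$ of $F_0$ into a monic cubic $P$ whose roots have sum zero. In the other five it does the same for $z^5$, with a quintic $P$. By the description of $C$ above, $C$ consists of the polynomials $\prod_{i=0}^k(\tau-s_i)^{\mu_i}$ with $\sum\mu_is_i=0$, for fixed multiplicities $\mu_i$ that are not all $1$.

Some multiplicity occurs only once. The corresponding root is a rational function on $C$, integral over $\C[C]$, of degree $n$. But $\C[C]$ has no nonzero element of degree $n$. So $C$ and $Z_e$ are not normal, and $Z_e$ is not linear.

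Let $V:=\cc\times\{s\ ;\ \sum\mu_is_i=0\}$, and write $P=\prod(\tau-s_i)^{\mu_i}+R$. As coordinates take $s_1,\dots,s_k$, of order $1$, the coefficients of $R$, and the generators not occurring in $P$. A coordinate of degree $d$ of the last two kinds receives order $\lfloor d/n\rfloor+1$. Let $U$ translate $s$, with exponents $2$. This is a Tate model with $Z=Z_e$. The group $\bar U$ has general orbits of dimension $k$, and it adds to $R$ multiples of the monic polynomial $\prod(\tau-s_i)^{\mu_i-1}$. The $s_i$, the coefficients of the remainder of $R$ modulo this polynomial, and the other generators give $\ell$ invariants. Their nullvariety is a subspace of codimension $\ell$, so Proposition \ref{crit}(i) applies.
\end{proof}

\subsection{}
The table below gives Tate models for all but five of the remaining orbits of type $E$. In each row, $V$ is the affine space of polynomials $F_0+\sum a_\mu\mu$, with origin $F_0$, where $\mu$ runs through a set of monomials.

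The column headed $\mu\in\{x^2,x,1,y\}$ lists the orders of the coefficients of $\dots,\mu z^2,\mu z,\mu$, always ending with $\mu$. Monomials that are not listed are absent. In type $E_6$ we take $F_0=y^2+yz^2+x^3$, except in the row $2A_2$, where $F_0=y^2+x^3+z^4$. The group $U$ is generated by the listed substitutions among
$$\begin{array}{llll}
\Z:z\mapsto z+\sigma,&\X:x\mapsto x+\sigma,&\X':x\mapsto x+\sigma z,\\
\Y:y\mapsto y+\sigma,&\Y':y\mapsto y+\sigma z,&\Y'':y\mapsto y+\sigma z^2,&\Y^*:y\mapsto y+\sigma x,
\end{array}$$
and the subscripts are the exponents. The number $\nu$ is computed with $D$ equal to the set of underlined substitutions, or to all of them if none is underlined. The last column gives the characteristic polynomial of the monodromy, with the factors $\Phi_1$ omitted. For instance, $12\cdot6\cdot2^2$ stands for $\Phi_{12}\Phi_6\Phi_2^2$.

{\footnotesize\setlength{\tabcolsep}{3pt}
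\begin{longtable}{L|L|L|L|L|L|L|L|L|L}
\text{orbit}&b&x^2&x&1&xy&y&U&\nu&w\\\hline\endhead
\multicolumn{10}{c}{Type $E_6$}\\\hline
D_4&6&&2,2&3,3&1&1&&&6\cdot2^2\\
A_4&6&1&1,2&3,4&1&2&\X_2&2&5\\
A_3&10&1&2,3&4,5&1&2&\X_2&2&4\cdot2\\
A_2+2A_1&11&&2,3&4,5&1&2&&&3\cdot2^2\\
2A_2&12&&1,2,4&1,2,4,6&&&\Z_2&2&3^2\\
A_2+A_1&13&&2,4&4,6&1&1,3&\Z_2&3&3\cdot2\\
A_2&15&&3,4&5,6&1&2&&&3\\
2A_1&20&2&3,5&6,8&1&4&\X_3&3&2^2\\
A_1&25&&4,6&7,9&1&4&&&2\\\hline
\multicolumn{10}{c}{Type $E_7$}\\\hline
E_6&3&&1,1&1,1,2,2,2&&&&&12\cdot3\\
D_6&4&&1,2&1,1,1,2,3&&&&&10\cdot2^3\\
D_6(a_1)&6&1&1,2&1,1,2,3,4&&&\X_2&2&8\cdot4\\
D_5+A_1&6&1,1&1,2&2,3,3&&&&&8\cdot2^2\\
D_5&7&1,1&1,2&2,3,4&&&&&8\cdot2\\
E_6(a_3)&8&1,1&2,2&2,3,4&&&&&6^2\cdot3\\
D_6(a_2)&8&1&2,3&1,1,2,3,4&&&\X_2&1&6^2\cdot2^3\\
D_5(a_1)&10&1,1&2,3&3,4,5&&1,2&\Y_3\Y'_2&3&6\cdot4\cdot2\\
A_4+A_1&11&&2,3&1,2,3,4,5&&1,2&\Y_3\Y'_2&3&5\cdot2\\
D_4+A_1&12&1,1&2,3&3,4,5&&&&&6\cdot2^5\\
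(A_5)''&12&&1,2,4&1,1,2,4,6&&&\Z_2&2&6\cdot3\cdot2\\
A_4&13&&1,2,4&1,2,2,4,6&&&\Z_2&2&5\\
A_3+A_2&14&&1,2,4&1,2,3,4,6&&&\Z_2&2&4^2\cdot2^2\\
D_4&15&1,1&2,3&4,5,6&&&&&6\cdot2^2\\
D_4(a_1)&16&1,2&2,3&4,5,6&&&&&4^2\\
A_3+2A_1&16&&1,3,4&1,2,3,5,6&&&\Z_2&2&4\cdot2^4\\
(A_3+A_1)'&17&1,2&1,3,4&4,5,6&&&\Z_2&1&4\cdot2^3\\
(A_3+A_1)''&20&2&1,3,5&1,2,4,6,8&&&\un{\Z_2}\X_3&3&4\cdot2^2\\
A_3&21&1,2&1,3,5&4,6,8&&&\Z_2&2&4\cdot2\\
A_2+3A_1&21&1,2&3,5&4,6,7&&&&&3\cdot2^3\\
2A_2&21&2&3,5&1,2,4,6,8&&&\X_3&2&3^2\\
A_2+2A_1&22&1,2&3,5&4,6,8&&&&&3\cdot2^2\\
A_2+A_1&25&1,3&4,6&5,7,9&1&2,4&\Y_5\Y'_3\Y^*_2&6&3\cdot2\\
A_2&30&1,2&4,6&6,8,10&&&&&3\\
(3A_1)'&31&1,3&4,6&6,8,10&&&&&2^4\\
(3A_1)''&36&&2,5,8&1,3,6,9,12&&&\Z_3&3&2^3\\
2A_1&37&1,4&2,5,8&6,9,12&&&\Z_3&3&2^2\\
A_1&46&1,4&6,9&8,11,14&&&&&2\\\hline
\multicolumn{10}{c}{Type $E_8$}\\\hline
E_7&4&&1,1,1,2&1,1,2,3&&&&&18\cdot2^2\\
E_7(a_1)&6&1&1,1,1,2&1,2,3,4&&&\X_2&2&14\cdot2\\
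E_7(a_2)&8&1&1,1,2,3&1,2,3,4&&&\X_2&1&12\cdot6\cdot2^2\\
E_6+A_1&9&&1,1,2,3&1,2,3,4&&&&&12\cdot3^2\\
E_7(a_3)&10&1&1,1,2,3&2,3,4,5&&1,2&\X_2\un{\Y_3\Y'_2}&3&10\cdot6\cdot2\\
E_6(a_1)+A_1&11&&1,1,2,3&2,3,4,5&&1,2&\Y_3\Y'_2&3&9\cdot2\\
E_6&12&&1,1,2,4&1,1,2,4,6&&&\Z_2&2&12\cdot3\\
D_6&12&1&1,1,2,3&2,3,4,5&&&\X_2&3&10\cdot2^4\\
D_5+A_2&13&&1,1,2,3&2,3,4,5&&&&&8\cdot4\cdot2^2\\
E_6(a_1)&13&&1,1,2,4&1,2,2,4,6&&&\Z_2&2&9\\
E_7(a_4)&14&&1,1,2,4&1,2,3,4,6&&&\Z_2&2&8\cdot4\cdot2\\
A_6&15&&1,2,2,4&1,2,3,4,6&&&\Z_2&2&7\\
D_5+A_1&16&&1,1,3,4&1,2,3,5,6&&&\Z_2&2&8\cdot2^3\\
D_5&20&2&1,1,3,5&1,2,4,6,8&&&\un{\Z_2}\X_3&3&8\cdot2\\
E_6(a_3)&21&2&1,2,3,5&1,2,4,6,8&&&\un{\Z_2}\X_3&3&6^2\cdot3\\
D_4+A_2&21&2&1,2,3,5&1,3,4,6,7&&&\un{\Z_2}\X_3&3&6\cdot4\cdot2^3\\
A_4+A_2+A_1&22&2&1,2,3,5&3,4,6,7&&&\X_3&2&5\cdot3\cdot2\\
D_5(a_1)+A_1&22&2&1,2,3,5&1,3,4,6,8&&&\un{\Z_2}\X_3&3&6\cdot4\cdot2^2\\
A_4+A_2&23&2&1,2,3,5&3,4,6,8&&&\X_3&2&5\cdot3\\
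A_4+2A_1&24&3&1,2,4,5&3,5,6,8&1&2,4&\X_3\Y_4\un{\Y'_3\Y^*_2}&3&5\cdot2^2\\
D_5(a_1)&25&3&1,2,4,6&1,3,5,7,9&1&2,4&\Z_2\X_3\un{\Y_5\Y'_3\Y^*_2}&6&6\cdot4\cdot2\\
A_4+A_1&26&3&1,2,4,6&3,5,7,9&1&2,4&\X_3\un{\Y_5\Y'_3\Y^*_2}&6&5\cdot2\\
D_4(a_1)+A_2&28&&1,2,4,6&3,5,7,8&&&&&4^2\cdot3\\
D_4+A_1&28&&1,2,4,6&1,3,5,7,9&&&\Z_2&3&6\cdot2^6\\
A_3+A_2+A_1&29&&1,2,4,6&3,5,7,9&&&&&4^2\cdot2^4\\
A_4&30&1,2&1,2,4,6&2,4,6,8,10&&&\Z_2\un{\X_4\X'_2}&4&5\\
A_3+A_2&31&1,3&1,2,4,6&2,4,6,8,10&&&\Z_2\un{\X_4\X'_2}&4&4^2\cdot2^2\\
A_3+2A_1&34&1,3&1,3,5,7&2,4,6,8,10&&&\Z_2\un{\X_4\X'_2}&3&4\cdot2^5\\
D_4&36&&1,2,5,8&1,3,6,9,12&&&\Z_3&3&6\cdot2^2\\
D_4(a_1)&37&&1,2,5,8&2,3,6,9,12&&&\Z_3&3&4^2\\
A_3+A_1&38&1,4&1,3,5,8&2,4,6,9,12&&&\un{\Z_3}\X_4\un{\X'_2}&4&4\cdot2^3\\
2A_2+A_1&39&&1,3,5,8&2,4,6,9,12&&&\Z_3&2&3^3\\
A_2+3A_1&43&&1,3,6,8&2,5,7,10,12&&&\Z_3&3&3\cdot2^4\\
A_3&46&1,4&1,3,6,9&2,5,8,11,14&&&\un{\Z_3}\X_5\X'_2&4&4\cdot2\\
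A_2+2A_1&47&4&1,3,6,9&2,5,8,11,14&&&\un{\Z_3}\X_5&3&3\cdot2^2\\
A_2+A_1&52&2,5&1,4,7,10&3,6,9,12,15&2&1,4,7&\Z_3\X_5\X'_2\un{\Y_8\Y'_5\Y''_2\Y^*_3}&9&3\cdot2\\
A_2&63&&1,4,8,12&2,6,10,14,18&&&\Z_4&3&3\\
3A_1&64&&1,4,8,12&3,6,10,14,18&&&\Z_4&3&2^4\\
2A_1&74&2,6&1,5,9,13&4,8,12,16,20&&&\Z_4\un{\X_7}\X'_3&4&2^2\\
A_1&91&&1,6,11,16&4,9,14,19,24&&&\Z_5&4&2\\\hline
\end{longtable}}

\begin{lemma}\label{rows}
Each row defines a Tate model with $Z=Z_e$.
\end{lemma}

\begin{proof}
\emph{The Tate conditions.} The space $V$ is $U$-stable and has dimension $\ell+s$. Its monomials include a basis of the Jacobian algebra of $F_0$, which spans a semiuniversal subfamily $V_0\simeq\cc$. The map $U\times V_0\to V$ is homogeneous and has bijective differential at the origin, so it is an isomorphism. This defines $\psi$.

Give the monomials of $F_0$ order $0$. Condition (T1) says that $n_{\mu'}\leq n_\mu+k_i$ whenever the generator of $u_i$ sends $\mu$ to a nonzero multiple of $\mu'$. This is read from the table. The cases of equality give the strings of $\bar u_i$, and hence $\nu$.

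For (T2), expand $F_0(x+\sigma_x+\sigma'_xz,\ y+\eta,\ z+\sigma_z)$, where $\eta$ is a combination of $1,z,z^2,x$. One bounds the parameters in turn, using coefficients in which a pure power of the parameter occurs. For example, in the row $E_6$ of type $E_8$ the constant term gives $\sigma_z^5\in t^6O$, whence $\sigma_z\in t^2O$. When $\eta$ is present, the term $2y\eta$ gives a first bound on $\eta$. This suffices to obtain the required bounds on $\sigma_x,\sigma'_x,\sigma_z$, and then the term $\eta^2$ gives the required bound on $\eta$.

In each row $\sum n_\mu-\sum k_i=b+\ell$. By Propositions \ref{Ze}(i) and \ref{crit}, it remains to prove one inclusion between $Z$ and $Z_e=Z_w$. In particular, it suffices to show that a general arc of $Z$ has monodromy conjugate to $w$.

\emph{The characteristic polynomial.} Let $w'$ be that monodromy. For $I\subset\{x,y,z\}$, the orders define a regular subdivision of the Newton polytope of the monomials in the variables of $I$. For each cell $\Delta$ of dimension $|I|$, there are unique weights $\omega\in\mathbb Q^I$ such that $n_\mu+\omega(\mu)$ attains its minimum $c_\Delta$ at all vertices of $\Delta$. The terms attaining the minimum define the \emph{initial hypersurface} of $\Delta$. Let $m_\Delta$ be the common denominator of $\omega$, and let $\Vol$ be the normalized volume. A general element of $\T$ is Newton nondegenerate, so Varchenko's formula \cite{Va}, in its version for polynomial families \cite{Gu}, gives
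\begin{equation}\label{zeta}
(\tau-1)\det(\tau-w')=\prod_{I\neq\emptyset}\ \prod_\Delta(\tau^{m_\Delta}-1)^{(-1)^{|I|-1}\Vol(\Delta)/m_\Delta}.
\end{equation}
If $y$ occurs only through $y^2$, the cells involving $y$ are pyramids, and this becomes
$$\det(\tau-w')=\prod_{I\subset\{x,z\}}\ \prod_\Delta\bigl(\tau^{m_\Delta}-(-1)^{m_\Delta c_\Delta}\bigr)^{(-1)^{|I|}\Vol(\Delta)/m_\Delta},$$
where the origin counts as a cell for $I=\emptyset$.

For example, take the row $E_7(a_2)$ of type $E_8$. The triangles $(x^3,z^5,z^3)$, $(x^3,x^2,z^3)$, $(x^2,z^3,1)$ have weights $(\frac56,\frac12)$, $(1,\frac23)$, $(\frac32,1)$, and we get
$$\frac{(\tau^6+1)(\tau^3+1)(\tau^2-1)^3\cdot(\tau-1)}{(\tau+1)(\tau^2-1)\cdot(\tau^2+1)(\tau-1)^3}=\Phi_{12}\Phi_6\Phi_2^2 .$$
The same computation gives the last column of the table. In every row the result is the characteristic polynomial of $w$. By \cite{Ca}, this polynomial determines the conjugacy class except in nine rows, which we now treat.

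\emph{Four rows with fixed roots.} Consider $(A_5)''$, $(A_3+A_1)''$, $(3A_1)''$ in $E_7$ and $A_3+A_1$ in $E_8$. The three-dimensional cell containing the origin has integral weights. Its initial surface is a Milnor fiber of type $A_2$, $A_3$, $D_4$, $A_3$ respectively. So $w'$ fixes pointwise a root subsystem of this type. It therefore lies in the orthogonal parabolic subgroup, which has type $(A_5)''$, $(A_3+A_1)''$, $(3A_1)''$, $D_5$ respectively. That subgroup has only one class with the given polynomial, and it is the class of $w$.

\emph{Five rows obtained by specialization.} The orbits $E_7(a_4)$, $A_3+A_2$, $3A_1$ of $E_8$ and $(3A_1)'$ of $E_7$ lie in the closures of $E_6(a_1)$, $A_4$, $A_2$, $A_2$ respectively. By Proposition \ref{transfer}, their truncated arcs lift to the models of these larger orbits, for which $n=9,5,3,3$. The eigenvalues of $w$ have smaller order, so the leading term in $\cc_n$ vanishes on $Z_e$. This raises by one the order of the coefficient of $z^2$, $x^2$, $z^4$, $x^2$ respectively. The result is the stated row, so $Z_e\subset Z$.

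Finally, $(A_3+A_1)'$ lies in the closure of $D_4(a_1)$ in $E_7$, and it has $n=4$ and $k=1$. By Subsection \ref{lead}, the leading surface $y^2+x^3+x(z^3+q_8z+q_{12})=0$ is singular, so the cubic has a double root $\alpha$. The substitution $z\mapsto z+\alpha t$ then carries the arc from the model of $D_4(a_1)$ into the stated one. Again $Z_e\subset Z$.
\end{proof}

Models for the five remaining orbits of $F_4$ are obtained by deleting the monomials $xz$ and $z$ from the rows $A_3$, $A_2$, $2A_1$, $A_1$ of type $E_6$. The codimensions become $10$, $13$, $17$, $20$, and \eqref{zeta} gives the same polynomials. The reflection representation of $W(E_6)$ restricts to that of $W(F_4)$ plus a plane. This plane is the homology of the quotient surface by $z\mapsto-z$. The monodromy acts on it through the roots of the cubic $F(x,0,0)$, which splits over $\C((t))$ in all four cases. So $w'$ lies in the kernel $W(D_4)$ of the action on the plane.

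We may identify this kernel with the subgroup generated by the long reflections. Then $w'$ has class $A_3$, $A_2$, $2A_1$, $A_1$, and we obtain Tate models for the orbits $B_2$, $A_2$, $\tilde A_1$, $A_1$. We have $\nu=1$ for $B_2$ and $\nu=2$ for $\tilde A_1$. The graded automorphism of $\cc$ induced by exchanging long and short roots carries the model of $A_2$ to one of $\tilde A_2$.

\begin{lemma}\label{verdict}
Let $e$ belong to an orbit of the table or to one of these five orbits of $F_4$. If $s=0$, then $e$ has a good generating system. If $s=\nu=1$, then $e$ is good and has no good generating system. In all other cases $e$ is not good.
\end{lemma}

\begin{proof}
If $s=0$, then $Z_e$ is linear.

The case $s=\nu=1$ occurs for $B_2$ in $F_4$, for $D_6(a_2)$ and $(A_3+A_1)'$ in $E_7$, and for $E_7(a_2)$ in $E_8$. These orbits are good by Proposition \ref{crit}(iv). Let $a$ be the coefficient of $xz^2$ for $(A_3+A_1)'$, and of $x^2$ otherwise. Eliminating it by a substitution shows that $a^2$ and $a^3$ are, up to scalars, initial forms of two generators. If there were a good generating system, $A$ would be a polynomial algebra, so it would contain $a$. As $a$ has order $1$, it would be the initial form of a generator of degree $4$, $6$, $4$, $10$ respectively. Such a generator exists only in the second case, and its initial form involves the coefficient of $z^3$. This is a contradiction.

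In the other cases $\nu>s$, so that Proposition \ref{crit}(iii) applies, with three exceptions in type $E_8$. In these $\nu=3$. Let $v$ be a general point at which the positive coordinates vanish.
\begin{itemize}
\item For $E_7(a_3)$, the negative coordinates are those of $z^2,z,1$, and $\bar\X$ moves that of $x$.
\item For $A_3+2A_1$, they are those of $xz^2,xz,x$, and $\bar\Z$ moves that of $z^4$.
\item For $A_4+2A_1$, they are those of $x^2,xz,z^2$. Here $\bar\Y$ moves the coefficient of $y$, while $\bar\X$ fixes it and moves the constant term.
\end{itemize}
In each case $\dim\bar U(v+V^-)>s$, so $e$ is not good.
\end{proof}

\subsection{}
The last five orbits need models whose coordinates are not coefficients of monomials.

\begin{lemma}\label{five}
The orbits $A_5$, $D_6(a_1)$, $2A_2$, $D_4(a_1)+A_1$ of $E_8$ and $D_4(a_1)+A_1$ of $E_7$ are not good.
\end{lemma}

\begin{proof}
(a) The orbit $A_5$ has $b=22$, $n=6$, $k=1$, and it lies in the closure of $E_6(a_3)$. Lift its arcs to the model of $E_6(a_3)$. The leading quintic is $z^3(z^2+az+a')$, and it has at most two distinct roots by Subsection \ref{lead}. So $a'=0$ or $a'=a^2/4$. The first condition gives the row $D_5(a_1)+A_1$, which belongs to another orbit.

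Hence a Tate model for $A_5$ is obtained from that of $E_6(a_3)$ by replacing the coordinate $a'$ with $a'-a^2/4$, of order $3$. For $D=\{\bar\X\}$, the negative coordinates are those of $z$ and $1$. The group $\bar\Z$ adds $\frac32\sigma a$ to the new coordinate. So the invariants are constant on a subvariety of dimension $3>s$.

\smallskip
(b) For the next three orbits, write the semiuniversal family as $y^2+x^3+xf(z)+g(z)$. Let $V:=\cc\times\C^2$, with extra coordinates $\alpha,\beta$ of order $j$, which $U$ translates with exponent $j+1$. Set $q:=(z-\alpha)(z-\beta)$ and expand
$$f=f_1q+f_0,\qquad g=g_2q^2+g_1q+g_0,\qquad\deg f_i\leq1,\quad\deg g_i\leq1 .$$
In $E_8$ we have $g_2=z+2\alpha+2\beta$. In $E_7$ we have $f_1=z+\alpha+\beta$, and $g_2$ does not depend on $z$. The remaining coefficients are coordinates on $V$, and we give them the following orders.
$$\begin{array}{l|c|ccccc|c|l|l}
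&j&f_1&f_0&g_2&g_1&g_0&b&e_0&e_1\\\hline
E_8,\ D_6(a_1)&1&1,1&3,4&&2,3&5,6&15&D_5+A_2&E_7(a_4)\\
E_8,\ 2A_2&2&1,3&6,8&&5,7&10,12&42&2A_2+2A_1&2A_2+A_1\\
E_7,\ D_4(a_1)+A_1&1&&3,4&1&2,3&5,6&15&A_3+A_2+A_1&A_3+A_2
\end{array}$$
Translating $\alpha$ by $\sigma$ replaces $q$ by $q-\sigma(z-\beta)$, and this gives (T1). Above $0\in\cc$ we have $\alpha^5=g_0(\alpha)$ in $E_8$ and $\alpha^3=f_0(\alpha)$ in $E_7$, and likewise for $\beta$. This gives (T2). The codimension of $Z$ is $b+\ell$.

Formula \eqref{zeta} is obtained by integrating local zeta functions, with respect to the Euler characteristic, over the special fiber of a toric degeneration. If an initial surface acquires isolated singular points, each of them multiplies the result by a factor that depends only on the germ of the family at that point.

A general arc of our model has the same subdivision as a general arc of the linear set $Z_{e_0}$. One of its initial surfaces is singular at two points, lying over $z=\alpha$ and $z=\beta$. A general arc of $Z_{e_1}$ has one singular point, with a germ of the same form. Comparing the polynomials of $e_0$ and $e_1$, we see that the local factor is $\Phi_1/\Phi_2$ in the first and third cases, where the points are nodes, and $\Phi_1^2/\Phi_3$ in the second. So the monodromy has characteristic polynomial $\Phi_8\Phi_4\Phi_1^2$, $\Phi_3^2\Phi_1^4$, $\Phi_4^2\Phi_2\Phi_1^2$ respectively. These polynomials determine the class of $w$, so $Z=Z_e$.

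Restrict to the $\bar U$-stable hyperplane $\alpha-\beta=1$. There we may replace the coefficients of $f_0,g_0,g_1$, and of $f_1$ in the second case, by their values at $\alpha$ and $\beta$. Replace also $\alpha$ by $g_2(\alpha)$ in the second case and by $f_1(\alpha)$ in the third. In these coordinates the group induced by translating $\alpha$ is linear, with two nontrivial strings, and the negative coordinates are $f_0(\alpha)$ and $g_0(\alpha)$. The other group moves $g_0(\beta)$. The argument of Proposition \ref{crit}(iii) gives a subvariety of dimension $3>s$ on which the invariants are constant.

\smallskip
(c) For $D_4(a_1)+A_1$ in $E_8$, let $V$ be the product of $\cc$ with the space of triples of polynomials $L_i(z)$ of degree at most $1$ such that $L_1+L_2+L_3=0$. Write the semiuniversal family as
$$y^2+z^5+q_2xz^3+\prod_i(x+L_i)+R,\qquad R=xQ(z)+Q'(z),\quad\deg Q\leq2,\quad\deg Q'\leq3 .$$
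Give the coefficients of $L_i$, $Q$, $Q'$ the orders $(1,3)$, $(3,5,7)$, $(4,6,8,10)$, and give $q_2$ order $1$. Let $U$ translate the $L_i$, with exponents $(2,4)$. This is a Tate model with $s=4$ and codimension $40=b+\ell$.

Its subdivision is that of $A_3+A_2+A_1$. One initial surface is a double plane branched along three lines, so it has three nodes, with the same germ as in (b). The characteristic polynomial is therefore $\Phi_4^2\Phi_2\Phi_1^3$, and $Z=Z_e$.

The group $\bar U$ adds to $R$ the polynomials $\sum_i\sigma_i\prod_{i'\neq i}(x+L_{i'})$, where $\deg\sigma_i\leq1$ and $\sum\sigma_i=0$. Among them are $\sigma(L_2-L_1)(x+L_3)$ and $\sigma(L_3-L_1)(x+L_2)$. Take a point with $L_1=L_2\neq L_3$. Letting $L_2-L_1$ tend to $0$ from all directions, we see that the invariants do not change when $P(z)(x+L_3)$ is added to $R$, for any $P$ of degree at most $2$. Together with the second family, this gives an affine subspace of dimension $5>s$ on which the invariants are constant.

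In all five cases we conclude by Proposition \ref{crit}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
In types $G_2,F_4,E_6,E_7,E_8$, Subsection \ref{lead}, including Lemma \ref{eight}, treats $5,11,12,16,26$ orbits. Lemma \ref{verdict} treats $0,5,9,28,40$ further orbits, and Lemma \ref{five} treats $0,0,0,1,4$. This accounts for all $5,16,21,45,70$ nilpotent orbits, and the conclusions are those stated.
\end{proof}

\end{document}
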